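\documentclass[reqno,11pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amscd}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[Thm]{Remark}
\newtheorem{example}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\toric}{\mathcal{V}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\res}{\operatorname{res}}

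\begin{document}
\parskip=4pt

\title[Toric covers and nonsymmetric Catalan functions]{Toric covers and a conjecture on nonsymmetric Catalan functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\fn$ be a $B$-stable space of strictly upper triangular matrices and let $\mu$ be a partition. Blasiak, Morse and Pun conjectured that the bundles associated to $S^j(\fn^*)\otimes\C_{-\mu}$ have no higher cohomology on any Schubert variety, that their spaces of sections have relative Schubert filtrations, and that the resulting nonsymmetric Catalan functions are atom positive. We settle this conjecture. Using toric covers, we prove it, in a stronger form, whenever $\mu$ has distinct parts. Without that hypothesis all three assertions are false. The vanishing fails for the cotangent bundle of the flag variety of $GL_8$, and the other two assertions fail for $GL_{24}$.
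\end{abstract}

\maketitle

\section{Introduction}\label{s.intro}

Let $G=GL_n$, let $B$ be the group of upper triangular matrices, and let $\fu$ be the nilradical of its Lie algebra. A $B$-stable subspace $\fn\subset\fu$ is spanned by the matrix units $E_{ij}$ with $(i,j)$ in a set $\Psi$, called a root ideal. The variety $Y=G\times^B\fn$ is a vector bundle over $\cb=G/B$. For $\fn=\fu$ it is the Springer resolution of the nilpotent cone. This paper concerns the cohomology of line bundles on the part of $Y$ lying over a Schubert variety $X_w$. Equivalently, it concerns the cohomology on $X_w$ of the bundles $\ce(N^j_\mu)$ associated to the $B$-modules
$$
N^j_\mu=S^j(\fn^*)\otimes\C_{-\mu}.
$$
The polynomial parts of their Euler characteristics make up the nonsymmetric Catalan function $H(\Psi;\mu;w)$. Blasiak, Morse and Pun conjectured that the following hold for every root ideal $\Psi$, every partition $\mu$, every permutation $w$ and every $j\geq 0$ \cite[Conjecture 3.4]{BMP}.
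\begin{enumerate}
\item[(i)] $H(\Psi;\mu;w)$ is a positive sum of Demazure atoms.
\item[(ii)] $H^i(X_w,\ce(N^j_\mu))=0$ for $i>0$.
\item[(iii)] $H^0(X_w,\ce(N^j_\mu))$ has a relative Schubert filtration.
\end{enumerate}
The terminology is recalled in Section \ref{s.prelim}.

For $X_w=\cb$, assertion (ii) is due to Broer when $\fn=\fu$ \cite{Bro}. For general $\fn$ it is the Chen--Haiman vanishing conjecture \cite{Che}, which was proved by Kato \cite{Kat}. Both \cite{BMP} and \cite{Kat} also treat the permutations called tame. For these, \cite{BMP} proves key positivity, and \cite{Kat} proves (ii) and the excellent filtration predicted in part (iv) of the conjecture. Tameness is a strong restriction: when $\fn=\fu$, it allows Schubert conditions only on the first member of the flag. A vanishing statement for arbitrary $w$ in an early version of \cite{Kat} was withdrawn, and the current version leaves (ii) and (iii) open.

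We prove that (i), (ii) and (iii) hold for all $\Psi$ and all $w$ if $\mu$ has distinct parts (Theorem \ref{t.strict} and Corollary \ref{c.strict}). In that case the modules have excellent filtrations and the functions are key positive, with no tameness assumption. For $\fn=\fu$ we obtain excellent filtrations for every reductive group, and for a range of weights that includes singular ones (Theorem \ref{t.principal}). On the other hand, the conjecture as stated is false. If $\fn=\fu$ and $\mu$ has eight equal parts, then (ii) fails on a Schubert variety of codimension two (Theorem \ref{t.eight}). For $n=24$ there is a nonsymmetric Catalan function in which a monomial has a negative coefficient, and both (i) and (iii) fail (Theorem \ref{t.negative}). We do not determine the smallest rank of a counterexample, or exactly which partitions with repeated parts satisfy the conjecture.

Our method resembles that of Graham's generalization of the Springer resolution \cite{Gra}, whose toric boundary we use in Theorem \ref{t.principal}. Graham views $\fu/[\fu,\fu]$ as a toric variety and pulls back a finite toric cover of it to $G\times^B\fu$. He then pushes forward the canonical sheaf of a resolution of the cover. The direct image is a sum of line bundles, indexed by weights whose coefficients on the simple roots lie in $[0,1)$, and the Grauert--Riemenschneider theorem shows that each summand is acyclic. This argument does not use the $\PP^1$-fibrations of the flag variety, so it survives the imposition of Schubert conditions. We apply a similar argument to a sequence of maps
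$$
\widehat Z\longrightarrow\widetilde Z\longrightarrow Z\longrightarrow\widehat Y\longrightarrow Y .
$$
Here $\widehat Y$ is a modification of $Y$ carrying divisors that take the place of Graham's toric boundary. The variety $Z$ records a second flag in bounded relative position, $\widetilde Z$ is a toric cover of a line bundle over $Z$, and $\widehat Z$ is a resolution. The canonical sheaf of $Z$ involves a shift by $\rho$, which is the source of the hypothesis on $\mu$. The counterexamples show that the shift reflects actual geometry: Schubert conditions can cut out curves of positive genus in fibers of Springer type.

Several ingredients are known. Proposition \ref{p.cover} is a case of the Kawamata--Viehweg theorem \cite{Kaw,Vie}. We derive it in Graham's manner, using Demazure's cone over a $\Q$-divisor \cite{Dem}. Toric covers of $T^*(G/P)$ in type $A$ are studied, for other purposes, in \cite{GLS}. The lattice description of $Y$ goes back to Lusztig \cite{Lus}, and compactifying $Y$ by a tower of projective bundles related to an affine Bott--Samelson variety is Kato's idea \cite{Kat}. Vanishing theorems were combined with the canonical sheaves of Bott--Samelson varieties by Brion \cite{Bri}.

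Section \ref{s.prelim} fixes notation and states the results we quote. Section \ref{s.toric} treats the toric covers, and Section \ref{s.yhat} constructs $\widehat Y$. The positive results are proved in Section \ref{s.canonical}. The counterexample for the Springer resolution occupies Section \ref{s.nonvanishing}, and the counterexample to positivity occupies Section \ref{s.other}. These last two sections can be read directly after Section \ref{s.prelim}.

\section{Preliminaries}\label{s.prelim}

All varieties are complex. We write $R(X)$ for the ring of regular functions on $X$. If $X$ is smooth, $\Omega_X$ is its sheaf of top degree forms and $K_X$ is the class of $\Omega_X$. We use the Grauert--Riemenschneider theorem \cite{GR} in this form: if $X$ is smooth and has a proper morphism to an affine variety which is generically finite onto its image, then $H^i(X,\Omega_X)=0$ for $i>0$.

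\subsection{Homogeneous bundles}
Let $G$ be a connected reductive group with simply connected derived group, and let $\fg$ be its Lie algebra. Let $T\subset B$ be a maximal torus and a Borel subgroup. The weights of the nilradical $\fu$ are the positive roots. We write $\alpha_i$, $s_i$ and $\varpi_i$ for the simple roots, simple reflections and fundamental weights. We put $\rho=\sum\varpi_i$, and $w_0$ is the longest element of the Weyl group. For $GL_n$ we take $\varpi_i=(1^i,0^{n-i})$. A partition is then a dominant weight $\mu=(\mu_1,\dots,\mu_n)$ with $\mu_n\geq0$. It has \emph{distinct parts} if $\mu_1>\dots>\mu_n$, that is, if $\mu-\rho$ is dominant.

For a $B$-module $N$, let $\ce(N)$ be the sheaf of sections of $G\times^BN$ on $\cb=G/B$. We have
\begin{equation}\label{e.Bcoh}
H^i(B,N)=H^i(\cb,\ce(N))^G.
\end{equation}
Put $\cl_\lambda=\ce(\C_{-\lambda})$. This sign, opposite to the one in \cite{Gra}, makes $\cl_\lambda$ globally generated for dominant $\lambda$. We keep the same symbols for pullbacks of these sheaves. If $\fn\subset\fu$ is $B$-stable and $Y=G\times^B\fn$, then the map $Y\to\fg$, $[g,x]\mapsto g\cdot x$, is projective, and
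\begin{equation}\label{e.Ycoh}
H^i(Y,\cl_\mu\otimes\ce(N))=\bigoplus_{j\geq0}H^i(\cb,\ce(N^j_\mu\otimes N)).
\end{equation}

\subsection{Schubert varieties}
The following facts are in \cite[Chapters 2 and 3]{BK}. The Schubert variety $X_v=\overline{BvB}/B$ is normal and has rational singularities, and intersections of Schubert varieties are reduced. Let $\partial X_v$ be the union of the smaller Schubert varieties in $X_v$. A reduced word for $v$ gives a Bott--Samelson resolution $\widetilde X_v\to X_v$. The inverse image of $\partial X_v$ is a divisor, which we give its reduced structure and denote by $\partial$. As $B$-equivariant sheaves,
\begin{equation}\label{e.BS}
\Omega_{\widetilde X_v}\cong\cl_{-\rho}(-\partial)\otimes\C_{-\rho}.
\end{equation}

\begin{Lem}\label{l.ci}
Let $J$ be a set of pairwise nonadjacent nodes of the Dynkin diagram, and let $w=w_0\prod_{i\in J}s_i$. Then $X_w$ is the zero scheme of a regular section of $\bigoplus_{i\in J}\cl_{\varpi_i}$.
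\end{Lem}

\begin{proof}
The divisor $X_{w_0s_i}$ is the zero scheme of a section of $\cl_{\varpi_i}$. Since the $s_i$ for $i\in J$ commute, an element lies above each of them in the Bruhat order if and only if it lies above their product. Hence $\bigcap_{i\in J}X_{w_0s_i}=X_w$, as reduced schemes. The codimension is $|J|$, so the section is regular.
\end{proof}

\subsection{Excellent filtrations}
For dominant $\lambda$, put
$$
P(v,\lambda)=H^0(X_v,\cl_\lambda),\qquad Q(v,\lambda)=\ker\bigl(P(v,\lambda)\to H^0(\partial X_v,\cl_\lambda)\bigr).
$$
A finite-dimensional $B$-module has an \emph{excellent filtration} if it has a filtration with successive quotients of the form $P(v,\lambda)$. A \emph{relative Schubert filtration} is defined in the same way using the $Q(v,\lambda)$. We need two results from \cite{vdK1} and \cite[Chapters 2 and 3]{vdK2}. The first is van der Kallen's cohomological criterion.
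\begin{enumerate}
\item[(E1)] If $H^i(B,N\otimes Q(v,\lambda))=0$ for all $i>0$, all $v$ and all dominant $\lambda$, then $N$ has an excellent filtration. The converse also holds.
\item[(E2)] If $N$ has an excellent filtration, then it has a relative Schubert filtration. Moreover, for every $w$, the module $H^0(X_w,\ce(N))$ has an excellent filtration, and $H^i(X_w,\ce(N))=0$ for $i>0$.
\end{enumerate}

\subsection{Catalan functions}
Let $G=GL_n$, and write characters as Laurent polynomials in $x_1,\dots,x_n$. The Demazure operators $\pi_w$ are generated by $\pi_if=(x_if-x_{i+1}s_if)/(x_i-x_{i+1})$. For a finite-dimensional $B$-module $N$,
\begin{equation}\label{e.demazure}
\sum_i(-1)^i\ch H^i(X_w,\ce(N))^*=\pi_w(\ch N^*).
\end{equation}
The \emph{key} $\kappa_{v\lambda}$ is $\ch P(v,\lambda)^*$. The \emph{atom} $\hat\kappa_{v\lambda}$ is $\ch Q(v,\lambda)^*$, where $v$ is shortest in its coset modulo the stabilizer of $\lambda$. Atoms have nonnegative coefficients, and keys are sums of atoms. The operator $\pi_i$ takes keys to keys. It takes $\hat\kappa_\gamma$ to $\hat\kappa_\gamma+\hat\kappa_{s_i\gamma}$, to $\hat\kappa_\gamma$, or to $0$, according as $\gamma_i-\gamma_{i+1}$ is positive, zero or negative.

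The keys $\kappa_\gamma$ for $\gamma\in\Z^n$ are a basis of the Laurent polynomials, and those with $\gamma\in\Z_{\geq0}^n$ are a basis of the polynomials. Let $\poly$ be the linear map that fixes the latter keys and kills the others. Following \cite{BMP},
\begin{equation}\label{e.catalan}
H(\Psi;\mu;w)=\pi_w\poly\Bigl(x^\mu\prod_{(a,b)\in\Psi}(1-qx_a/x_b)^{-1}\Bigr)=\sum_{j\geq0}q^j\,\pi_w\poly\bigl(\ch(N^j_\mu)^*\bigr).
\end{equation}

\section{Toric covers}\label{s.toric}

Let $Z$ be a smooth variety with a proper morphism to an affine variety $A$. Call a $\Q$-divisor class on $Z$ \emph{positive} if some positive multiple of it is the class of a line bundle generated by sections $s_0,\dots,s_N$ for which the induced map $Z\to A\times\PP^N$ is generically finite onto its image. Ample classes are positive. By a \emph{boundary} on $Z$ we mean a sum $\Delta=\sum c_kD_k$, where the $D_k$ are smooth divisors crossing normally and the $c_k$ are rational numbers with $0\leq c_k<1$.

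\begin{Prop}\label{p.cover}
Let $\cl$ be a line bundle and $\Delta$ a boundary on $Z$. If $c_1(\cl)-\Delta$ is positive, then $H^i(Z,\Omega_Z\otimes\cl)=0$ for $i>0$.
\end{Prop}

\begin{proof}
Choose $d>0$ such that $d\Delta$ is integral and $\ca=\cl^d(-d\Delta)$ has sections as in the definition of positivity. Let $Z'$ be the total space of $\ca^{-1}$. The sections define a proper map $Z'\to A\times\C^{N+1}$ which is generically finite onto its image. Define
$$
\widetilde Z=\Spec_Z\bigoplus_{m\geq0}\cl^m\Bigl(-\sum_k\lceil mc_k\rceil D_k\Bigr).
$$
The summands with $m$ divisible by $d$ form the algebra of $Z'$, so there is a map $\widetilde Z\to Z'$.

This map is locally pulled back from a finite map of toric varieties. Near a point of $Z$, choose a generator $t$ of $\cl$ and \'etale coordinates $y_1,\dots,y_e$. We may assume, after renumbering, that the divisors through the point are $D_k=\{y_k=0\}$ for $k\leq r$. Put $c_k=0$ for $r<k\leq e$ in this local calculation. Then $\widetilde Z$ is the pullback, along the \'etale map $(y_1,\dots,y_e)$, of the affine toric variety
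$$
\toric=\Spec\C\bigl[\,t^my^a \ :\ m\geq0,\ a_k\geq mc_k\text{ for all }k\,\bigr].
$$
Likewise $Z'$ is the pullback of the affine space with coordinates $t^dy^{dc},y_1,\dots,y_e$. These two toric varieties have the same cone, and their character lattices differ by the index $d$. In particular $\widetilde Z\to Z'$ is finite.

Let $\widehat Z\to\widetilde Z$ be a resolution of singularities, and let $f:\widehat Z\to Z$ be the composite. The direct images of the canonical sheaf do not depend on the resolution, so they can be computed from a toric resolution of $\toric$. By \cite[Section 4.4]{Ful}, the higher direct images vanish, and the direct image is spanned by the forms
$$
t^my^a\,\frac{dt}{t}\wedge\frac{dy_1}{y_1}\wedge\dots\wedge\frac{dy_e}{y_e}
$$
with $(m,a)$ in the interior of the cone. This means that $m\geq1$ and $a_k-1\geq\lfloor mc_k\rfloor$ for all $k$. The product of $dt/t$ with a top degree form on $Z$ does not depend on the choice of $t$, so these local descriptions agree. Since $\widetilde Z$ is affine over $Z$, we obtain $R^if_*\Omega_{\widehat Z}=0$ for $i>0$, and
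\begin{equation}\label{e.push}
f_*\Omega_{\widehat Z}=\bigoplus_{m\geq1}\Omega_Z\otimes\cl^m\Bigl(-\sum_k\lfloor mc_k\rfloor D_k\Bigr).
\end{equation}
The summand for $m=1$ is $\Omega_Z\otimes\cl$. The map $\widehat Z\to A\times\C^{N+1}$ is proper and generically finite onto its image. Hence $\Omega_{\widehat Z}$ has no higher cohomology, and neither does any summand of \eqref{e.push}.
\end{proof}

Formula \eqref{e.push} plays the role of \cite[Proposition 5.3 and Theorem 5.6]{Gra}. The extra coordinate $t$ lets us treat varieties, such as $Y$, whose map to $\fg$ may have general fibers of positive dimension.

\section{The variety $\widehat Y$}\label{s.yhat}

In this section $G=GL(V)$, where $V=\C^n$ and $n\geq2$. Let $h(j)$ be the number of $i$ with $(i,j)\in\Psi$, and put $h(0)=0$. The function $h$ is nondecreasing, and $h(j)<j$ for $j\geq1$. We have
$$
Y=\{(F_\bullet,x)\in\cb\times\fg \ :\ xF_j\subset F_{h(j)}\text{ for all }j\}.
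$$
The class $-K_Y$ is usually not nef. Our goal is to make it ample by modifying $Y$ and subtracting a boundary.

\subsection{Chains of lattices}
A lattice is a finitely generated $\C[[z]]$-submodule spanning $V((z))$. Put $M_0=V[[z]]$. Let $\overline Y_j$ be the variety of chains of lattices $M_0\subset M_1\subset\dots\subset M_j$ with
$$
\dim M_i/M_{i-1}=1,\qquad zM_i\subset M_{h(i)}\qquad(1\leq i\leq j).
$$
Choosing $M_j$ amounts to choosing a line in $z^{-1}M_{h(j)}/M_{j-1}$. So $\overline Y_j$ is a projective bundle over $\overline Y_{j-1}$, and $\overline Y=\overline Y_n$ is smooth, projective and irreducible.

\begin{Lem}\label{l.open}
The variety $Y$ is isomorphic to an open subset of $\overline Y$.
\end{Lem}

\begin{proof}
Let $\res:M_n/M_0\to V$ be the coefficient of $z^{-1}$, and consider the open set where $\res$ is bijective. At a point of this set, let $F_j=\res(M_j/M_0)$, and let $x$ be the operator on $V$ corresponding to $z$. Then $(F_\bullet,x)\in Y$. The coefficient of $z^{-k-1}$ in $m\in M_n$ is $\res(z^km)=x^k\res(m)$. Hence the inverse map is given by
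$$
M_j=M_0+\Bigl\{\sum_{k\geq0}x^kv\,z^{-k-1}\ :\ v\in F_j\Bigr\}.\qedhere
$$
\end{proof}

\subsection{A tower of $\PP^1$-bundles}
A periodic flag is an increasing chain of lattices $(\Lambda_i)_{i\in\Z}$ with $\dim\Lambda_i/\Lambda_{i-1}=1$ and $\Lambda_{i+n}=z^{-1}\Lambda_i$. A \emph{move at $i$} replaces $\Lambda_i$ by any subspace $\Lambda_i'$ strictly between $\Lambda_{i-1}$ and $\Lambda_{i+1}$, and changes the lattices $\Lambda_{i+kn}$ accordingly.

Start with a fixed periodic flag having $\Lambda_0=M_0$. For $j=1,\dots,n$ in turn, let stage $j$ consist of moves at
$$
h(j)+n-1,\quad h(j)+n-2,\quad\dots,\quad j,
$$
in this order. Let $M_j$ be the lattice $\Lambda_j$ at the end of stage $j$. Let $\mathcal T_j$ be the variety of all possible choices through stage $j$. It is a tower of $\PP^1$-bundles, with one step for each move. Put $\mathcal T=\mathcal T_n$.

\begin{Lem}\label{l.bir}
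The lattices $M_j$ define a birational morphism $\mathcal T\to\overline Y$.
\end{Lem}

\begin{proof}
Stage $j$ does not change $\Lambda_i$ for $h(j)\leq i\leq j-1$. By induction, $\Lambda_i=M_i$ for $h(j)\leq i\leq j$ at the end of stage $j$. It follows that $M_{j-1}\subset M_j\subset\Lambda_{h(j)+n}=z^{-1}M_{h(j)}$. So we have morphisms
$$
\mathcal T_j\to\mathcal T_{j-1}\times_{\overline Y_{j-1}}\overline Y_j .
$$
Let $\Lambda_\bullet$ be the flag at the start of stage $j$. On the dense open subset of the target where $M_j\not\subset\Lambda_{h(j)+n-1}$, there is exactly one way to carry out the stage, namely $\Lambda_i'=\Lambda_{i-1}+M_j$. So each of these morphisms is birational, and the lemma follows by induction on $j$.
\end{proof}

\begin{Prop}\label{p.yhat}
There are a smooth variety $\widehat Y$, a projective birational morphism $\widehat Y\to Y$, and a boundary $\Delta$ on $\widehat Y$ such that $-K_{\widehat Y}-\Delta$ is ample.
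\end{Prop}

\begin{proof}
For a family of lattices $\Lambda$, let $a(\Lambda)$ be the class of $\det(\Lambda/z^NM_0)^{-1}$, for $N$ large. This class is independent of $N$ and satisfies $a(z^{-1}\Lambda)=a(\Lambda)$. It is globally generated, because it is pulled back from the Pl\"ucker bundle of a Grassmannian.

Suppose that the $k$th move replaces $\Lambda_i$ by $\Lambda_i'$. The corresponding $\PP^1$-bundle has the section $D_k=\{\Lambda_i'=\Lambda_i\}$. We also write $D_k$ for its inverse image in $\mathcal T$. The $D_k$ are smooth divisors crossing normally. The section $D_k$ is the zero scheme of the natural map $\Lambda_i'/\Lambda_{i-1}\to\Lambda_{i+1}/\Lambda_i$, so
$$
D_k=a(\Lambda_i')+a(\Lambda_i)-a(\Lambda_{i-1})-a(\Lambda_{i+1}).
$$
The relative tangent bundle of this step is $\Hom(\Lambda_i'/\Lambda_{i-1},\Lambda_{i+1}/\Lambda_i')$. Its class is
$$
2a(\Lambda_i')-a(\Lambda_{i-1})-a(\Lambda_{i+1})=D_k+a(\Lambda_i')-a(\Lambda_i).
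$$
Sum over all the moves. The differences telescope, and the initial flag is constant. If $\Lambda''_\bullet$ is the final flag, we get
$$
-K_{\mathcal T}=\sum_kD_k+\sum_{i=1}^na(\Lambda_i'').
$$
Each $D_k$ is relatively ample for the $k$th step. So $\sum e_kD_k$ is ample for suitable integers $e_1\gg e_2\gg\dots>0$. For a small rational $\epsilon>0$, the sum $\sum(1-\epsilon e_k)D_k$ is a boundary, and
$$
-K_{\mathcal T}-\sum_k(1-\epsilon e_k)D_k=\epsilon\sum_ke_kD_k+\sum_{i=1}^na(\Lambda_i'')
$$
is ample. Let $\widehat Y$ be the inverse image of $Y\subset\overline Y$ in $\mathcal T$, and restrict this boundary to $\widehat Y$.
\end{proof}

\section{Canonical sheaves and excellent filtrations}\label{s.canonical}

In this section we convert Proposition \ref{p.cover} into a statement about $B$-modules. We then apply it to all root ideals of $GL_n$, and to $\fn=\fu$ in every type.

\subsection{A criterion}
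Let $G$ be any group as in Section \ref{s.prelim}, let $\fn\subset\fu$ be $B$-stable, and put $Y=G\times^B\fn$. Positivity refers to the proper map to $\fg$.

\begin{Prop}\label{p.criterion}
Let $\widehat Y\to Y$ be a projective birational morphism with $\widehat Y$ smooth, and let $\Delta$ be a boundary on $\widehat Y$. If
$$
c_1(\cl_{\mu-\rho})-K_{\widehat Y}-\Delta
$$
is positive, then $N^j_\mu$ has an excellent filtration for every $j$.
\end{Prop}

\begin{proof}
Fix $v$ and a dominant weight $\lambda$, and write $Q=Q(v,\lambda)$. By \eqref{e.BS}, the line bundle $\cl_\lambda(-\partial)$ on $\widetilde X_v$ is isomorphic to $\Omega_{\widetilde X_v}\otimes\cl_{\lambda+\rho}$. It has no higher cohomology, by Proposition \ref{p.cover} with $\Delta=0$. Since $X_v$ is normal and $\partial$ maps onto $\partial X_v$, its space of sections is $Q$.

The variety $G\times^B\widetilde X_v$ has two maps to $\cb$: the projection $p$, and the map $p'$ induced by $\widetilde X_v\to\cb$ and the action of $G$. The map $p$ is smooth, and $(p,p')$ is birational onto its image. Write $\cl_\nu=p^*\cl_\nu$ and $\cl'_\nu=(p')^*\cl_\nu$, and write $\partial$ also for $G\times^B\partial$. By \eqref{e.BS}, the relative canonical sheaf of $p$ is $\cl_\rho\otimes\cl'_{-\rho}(-\partial)$. Form the fiber product along $p$,
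$$
Z=\widehat Y\times_{\cb}(G\times^B\widetilde X_v).
$$
The map $Z\to\widehat Y$ is smooth and projective. So $Z$ is smooth and proper over $\fg$, and $\Delta$ pulls back to a boundary on $Z$. Moreover,
$$
\Omega_Z=\Omega_{\widehat Y}\otimes\cl_\rho\otimes\cl'_{-\rho}(-\partial).
$$
Put $\cl=\Omega_{\widehat Y}^{-1}\otimes\cl_{\mu-\rho}\otimes\cl'_{\lambda+\rho}$. The class $c_1(\cl)-\Delta$ is the sum of the pullbacks of a positive class on $\widehat Y$ and an ample class on $\cb$. The map $Z\to\widehat Y\times\cb$ is birational onto its image and dominates $\widehat Y$, so this class is positive. By Proposition \ref{p.cover}, the sheaf
$$
\Omega_Z\otimes\cl=\cl_\mu\otimes\cl'_\lambda(-\partial)
$$
has no higher cohomology on $Z$.

By the first paragraph and flat base change, the derived direct image of this sheaf on $\widehat Y$ is $\cl_\mu\otimes\ce(Q)$. A proper birational morphism of smooth varieties preserves the cohomology of vector bundles, so $H^i(Y,\cl_\mu\otimes\ce(Q))=0$ for $i>0$. By \eqref{e.Ycoh} and \eqref{e.Bcoh}, we have $H^i(B,N^j_\mu\otimes Q)=0$ for all $i>0$ and all $j$. Now apply (E1).
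\end{proof}

\subsection{Partitions with distinct parts}

\begin{Thm}\label{t.strict}
Let $G=GL_n$, let $\Psi$ be any root ideal, and suppose that $\mu_1>\dots>\mu_n$. Then $S^j(\fn^*)\otimes\C_{-\mu}$ has an excellent filtration for every $j$.
\end{Thm}

\begin{proof}
We may assume $n\geq2$. Take $\widehat Y$ and $\Delta$ from Proposition \ref{p.yhat}. Since $\mu-\rho$ is dominant, $\cl_{\mu-\rho}$ is globally generated. Hence $c_1(\cl_{\mu-\rho})-K_{\widehat Y}-\Delta$ is ample, and Proposition \ref{p.criterion} applies.
\end{proof}

\begin{Cor}\label{c.strict}
If the partition $\mu$ has distinct parts, then \textup{(i)}, \textup{(ii)} and \textup{(iii)} hold for all $\Psi$, $w$ and $j$. Moreover, $H^0(X_w,\ce(N^j_\mu))$ has an excellent filtration, and $H(\Psi;\mu;w)$ is a sum of keys with coefficients in $\Z_{\geq0}[q]$.
\end{Cor}

\begin{proof}
The statements about cohomology and filtrations follow from Theorem \ref{t.strict} and (E2). The theorem also shows that $\ch(N^j_\mu)^*$ is a sum of keys. This property is preserved by $\poly$ and by $\pi_w$, so the remaining statements follow from \eqref{e.catalan}.
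\end{proof}

\subsection{The Springer resolution}
When $\fn=\fu$ no modification of $Y$ is needed, and we can use the toric boundary of \cite{Gra} itself.

\begin{Thm}\label{t.principal}
Let $G$ be any group as in Section \ref{s.prelim}, and let $\fn=\fu$. Suppose that $\mu-\rho+\sum c_i\alpha_i$ is dominant for some rational numbers $c_i$ with $0\leq c_i<1$. Then $S^j(\fu^*)\otimes\C_{-\mu}$ has an excellent filtration for every $j$. In particular, the associated bundle has no higher cohomology on any Schubert variety.
\end{Thm}

\begin{proof}
Here $Y=T^*\cb$, so $K_Y=0$, and $Y\to\fg$ is birational onto its image. The coordinate of $\fu/[\fu,\fu]$ corresponding to $\alpha_i$ defines a section of $\cl_{-\alpha_i}$ on $Y$. The zero schemes $D_i$ of these sections are smooth and cross normally. Put $\Delta=\sum c_iD_i$. Then $c_1(\cl_{\mu-\rho})-\Delta$ is the class attached to the dominant rational weight $\mu-\rho+\sum c_i\alpha_i$. A multiple of it is globally generated, so it is positive. Apply Proposition \ref{p.criterion} with $\widehat Y=Y$, and then (E2).
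\end{proof}

\begin{example}
The theorem applies to $\mu=\rho-\lambda_R$, where $\lambda_R$ is any of the weights of \cite[Section 3.2]{Gra}. For $GL_4$, the choice $c=(\frac12,0,\frac12)$ gives the singular weight $\mu=(2,2,0,0)$. In degree one,
$$
\ch(N^1_\mu)^*=\kappa_{(3,1,0,0)}+\kappa_{(2,2,1,-1)}+\kappa_{(2,3,-1,0)}.
$$
\end{example}

\begin{rem}
A shift by $\rho$ is unavoidable in Theorem \ref{t.principal}. We have $Q(w_0,\lambda+\rho)\cong\C_\rho\otimes H^0(\cb,\cl_\lambda)$. So if all the modules $S^j(\fu^*)\otimes\C_{-\mu}$ have excellent filtrations, then (E1) shows that $\cl_{\mu-\rho}$ has no higher cohomology on $T^*\cb$. By \cite[Theorem 2.4]{Bro}, this forces $\langle\mu-\rho,\beta^\vee\rangle\geq-1$ for every positive root $\beta$.
\end{rem}

\section{Nonvanishing over a Schubert variety}\label{s.nonvanishing}

We now show that (ii) fails for the Springer resolution itself. The method is to deform $\fu$ to an affine space $s+\fu$ over which a family of curves of genus one appears.

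\begin{Thm}\label{t.eight}
Let $G=GL_n$ and $\fn=\fu$. Suppose that $\mu$ is a partition with $\mu_{p+1}=\dots=\mu_{p+8}$ for some $0\leq p\leq n-8$, and let $w=w_0s_{p+3}s_{p+5}$. Then
$$
H^1(X_w,\ce(S^j(\fu^*)\otimes\C_{-\mu}))\neq0
$$
for infinitely many $j$. In particular, \textup{(ii)} is false for $n=8$, $\mu=0$ and $w=w_0s_3s_5$.
\end{Thm}

\begin{proof}
Let $s$ be a diagonal matrix whose entries in positions $p+i$ and $p+i+5$ are equal for $i=1,2,3$, with no other coincidences. The affine space $s+\fu$ is $B$-stable. Its coordinate ring has a $B$-stable filtration by degree, with successive quotients $S^j(\fu^*)$. Each group $H^1(X_w,\ce(N^j_\mu))$ is finite-dimensional, and cohomology commutes with direct limits. So it suffices to prove that
\begin{equation}\label{e.infinite}
H^1\bigl(X_w,\ce(R(s+\fu)\otimes\C_{-\mu})\bigr)
\end{equation}
is infinite-dimensional.

Let $M$ be the centralizer of $s$. It is the product of three copies of $GL_2$ and a torus. Put $B_M=B\cap M$, and let $\fu_M$ be the nilradical of the Lie algebra of $B_M$. The semisimple part of any element of $s+\fu$ is $B$-conjugate to $s$. So Jordan decomposition shows that the map
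$$
B\times^{B_M}(s+\fu_M)\to s+\fu
$$
is bijective. Its target is smooth, so it is an isomorphism. Thus $s+\fu$ is a $B$-equivariant vector bundle over the affine variety $B/B_M$, and $R(B/B_M)$ is a direct summand of the $B$-module $R(s+\fu)$. Let $C$ be the inverse image of $X_w$ under the affine morphism $G/B_M\to\cb$. Then $H^1(C,\cl_\mu)$ is a direct summand of \eqref{e.infinite}.

Consider the projective morphism $\phi:C\to G/M$. Its fiber over $gM$ is $gS\cap X_w$, where
$$
S=MB/B\cong\PP^1\times\PP^1\times\PP^1 .
$$
A point of $S$ is a choice of lines $\ell_i\subset\langle e_{p+i},e_{p+i+5}\rangle$ for $i=1,2,3$, where $e_1,\dots,e_n$ is the standard basis. The subspaces $F_{p+3}$ and $F_{p+5}$ of the corresponding flag are each the direct sum of $\ell_1\oplus\ell_2\oplus\ell_3$ and a fixed subspace. So $\cl_{\varpi_{p+3}}$ and $\cl_{\varpi_{p+5}}$ both restrict to $\co(1,1,1)$ on $S$. The bundle $\cl_\mu$ restricts to the trivial bundle, because $\mu_{p+i}=\mu_{p+i+5}$.

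By Lemma \ref{l.ci}, the fiber $E=gS\cap X_w$ is the zero scheme of two sections of $\co(1,1,1)$. For general $g$ it has the expected dimension one, by Kleiman's transversality theorem \cite{Kle}. The Koszul resolution
$$
0\to\co(-2,-2,-2)\to\co(-1,-1,-1)^{\oplus2}\to\co\to\co_E\to0
$$
then gives $H^1(E,\co_E)\cong H^3(S,\co(-2,-2,-2))\cong\C$. By generic base change, $R^1\phi_*\cl_\mu$ has generic rank one. The variety $G/M$ is affine and has positive dimension, so $H^1(C,\cl_\mu)=H^0(G/M,R^1\phi_*\cl_\mu)$ is infinite-dimensional.
\end{proof}

The normalizations of nilpotent orbit closures, and of their covers, have rational singularities (see \cite[Section 5.1]{Gra}). The images of Schubert varieties under the Springer correspondence $\cb\leftarrow T^*\cb\to\fg$ behave differently.

\begin{Cor}
Let $G=GL_8$ and $w=w_0s_3s_5$. The normalization of the closure of $Bw\cdot\fu$ in $\fg$ does not have rational singularities.
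\end{Cor}

\begin{proof}
Let $Y_w$ be the inverse image of $X_w$ in $T^*\cb$. It has rational singularities, since $X_w$ does. It maps properly onto the closure of $Bw\cdot\fu$, and the map is birational because a regular nilpotent element preserves only one flag. If the normalization of this affine variety had rational singularities, then $H^1(Y_w,\co)$ would vanish. This contradicts Theorem \ref{t.eight} with $\mu=0$.
\end{proof}

\section{Other root ideals}\label{s.other}

For smaller root ideals the general fiber of $Y\to\fg$ has positive dimension, and Schubert conditions can cut it down to a curve of genus greater than one. The Euler characteristics then become negative, which disproves the remaining parts of the conjecture. Throughout this section,
$$
G=GL_{24},\qquad\Psi=\{(a,b):b-a\geq6\},\qquad w=w_0s_1s_3s_5\cdots s_{23}.
$$
Thus $Y$ consists of the pairs $(F_\bullet,x)$ with $xF_j\subset F_{j-6}$ for all $j$, where $F_j=0$ for $j\leq0$. Let $O$ be the nilpotent orbit with six Jordan blocks of size four.

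\begin{Lem}\label{l.fiber}
The image of $Y\to\fg$ is $\overline O$. The fiber over $x\in O$ is isomorphic to the variety $\Phi$ of complete flags in $\ker x\cong\C^6$. For $1\leq i\leq5$ and $0\leq m\leq3$, the bundle $\cl_{\varpi_{i+6m}}$ restricts to the $i$th fundamental line bundle of $\Phi$.
\end{Lem}

\begin{proof}
Every element of $\fn$ satisfies $x^4=0$, and so lies in $\overline O$. The operator $e_j\mapsto e_{j-6}$ lies in $\fn\cap O$. This proves the first statement.

Let $x\in O$. The fiber over $x$ is smooth, by generic smoothness and homogeneity. For a flag in the fiber we have $F_{6m}\subset\ker x^m$, and equality holds by dimension. If $j\leq18$, then $F_j\subset\ker x^3=\operatorname{im}x$, so $x^{-1}F_j$ has dimension $j+6$. Therefore $F_{j+6}=x^{-1}F_j$. Conversely, this formula extends any flag in $\ker x$ to a point of the fiber. The exact sequence $0\to\ker x\to F_{j+6}\to F_j\to0$ shows that $\det F_{j+6}\cong\det F_j$ on the fiber.
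\end{proof}

Write $J=\{1,3,\dots,23\}$. By Lemma \ref{l.ci}, the class of $\co_{X_w}$ in the Grothendieck group of $\cb$ is $\xi=\prod_{i\in J}(1-[\cl_{-\varpi_i}])$.

\begin{Lem}\label{l.genus}
The restriction of $\xi$ to $\Phi$ has Euler characteristic $-2$.
\end{Lem}

\begin{proof}
Let $\Phi'$ be the variety of partial flags $F_1\subset F_3\subset F_5\subset\C^6$, and let $H_i=c_1(\det F_i^*)$. Then $\dim\Phi'=13$ and $-K_{\Phi'}=3H_1+4H_3+3H_5$. Each of the residues $1,3,5$ modulo $6$ occurs four times in $J$. So by Lemma \ref{l.fiber}, the restriction of $\xi$ is the pullback from $\Phi'$ of the class of $\co_\Gamma$, where $\Gamma$ is the intersection of four general divisors from each of $|H_1|$, $|H_3|$ and $|H_5|$. Pullback to $\Phi$ preserves Euler characteristics. By Bertini's theorem and adjunction, $\Gamma$ is a smooth curve with $K_\Gamma=(H_1+H_5)|_\Gamma$.

The degree of $H_1$ on $\Gamma$ is $H_1^5H_3^4H_5^4$. The class $H_1^5$ fixes $F_1$, and $H_5^4$ then fixes $F_5$. What remains is the degree of the Grassmannian of planes in $F_5/F_1\cong\C^4$, which is $2$. By duality, $H_5$ also has degree $2$ on $\Gamma$. Hence $\deg K_\Gamma=4$ and $\chi(\co_\Gamma)=-2$.
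\end{proof}

\begin{Thm}\label{t.negative}
For all sufficiently large $j$,
$$
\sum_i(-1)^i\dim H^i(X_w,\ce(S^j(\fn^*)))<0 .
$$
Fix such a $j$, and let $\mu=(j,\dots,j)$. Then some monomial has a negative coefficient in $H(\Psi;\mu;w)$. Moreover, $N^j_\mu=H^0(X_e,\ce(N^j_\mu))$ has no relative Schubert filtration. Thus \textup{(i)} and \textup{(iii)} are false.
\end{Thm}

\begin{proof}
For any weight $\nu$, the space $H^i(Y,\cl_\nu)$ is a finitely generated graded $R(\overline O)$-module. By \eqref{e.Ycoh}, its piece of degree $j$ is $H^i(\cb,\ce(S^j(\fn^*))\otimes\cl_\nu)$. By generic base change and Lemma \ref{l.fiber}, its rank is $\dim H^i(\Phi,\cl_\nu)$. Let $d=\dim O$, and let $\delta>0$ be the leading coefficient of the Hilbert polynomial of $R(\overline O)$. Then
$$
\chi\bigl(\cb,\ce(S^j(\fn^*))\otimes\cl_\nu\bigr)=\chi(\Phi,\cl_\nu)\,\delta\,j^{d-1}+O(j^{d-2}).
$$
Expand $\xi$ as a combination of line bundles and use Lemma \ref{l.genus}. We get
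$$
\chi\bigl(X_w,\ce(S^j(\fn^*))\bigr)=-2\delta\,j^{d-1}+O(j^{d-2}),
$$
which proves the first statement.

Now let $\mu=(j,\dots,j)$. Every exponent in $\ch S^j(\fn)$ is at least $-j$. So $\ch(N^j_\mu)^*$ is a polynomial, and it is fixed by $\poly$. By \eqref{e.catalan}, the coefficient of $q^j$ in $H(\Psi;\mu;w)$ is $\pi_w(\ch(N^j_\mu)^*)$. The line bundle $\cl_\mu$ is trivial. So by \eqref{e.demazure}, the value of this polynomial at $x_1=\dots=x_{24}=1$ is the negative number above. Hence it has a negative coefficient, and it is not a positive sum of atoms.

Finally, suppose that $N^j_\mu$ had a relative Schubert filtration. Then $\ch(N^j_\mu)^*$ would be a sum of atoms. Each $\pi_i$ takes an atom to a sum of atoms or to zero, so $\pi_w(\ch(N^j_\mu)^*)$ would have nonnegative coefficients. We have just seen that it does not.
\end{proof}

\end{document}
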